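\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Bar cohomology of links: completeness and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine what the bar cohomology of a link complement records about the link. For links with generic, primitive linking matrices, the marked Hopf algebra is a complete invariant in every weight: two such links have isomorphic Hopf algebras through weight $k$ exactly when, up to reflection, they are closures of string links with the same Milnor invariants of length at most $k$. For arbitrary links, the mod $p$ Hopf algebras together with their meridians and longitudes agree for all $p$ exactly when the links are $k$-cobordant for every $k$. An example shows that for arbitrary links the comparison cannot be made one weight at a time.
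\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Milnor's $\bar\mu$-invariants \cite{Mi} are read off from the nilpotent quotients of a link group, but they discard much of the information in these quotients once some linking number is nonzero. There are two ways to retain it. The geometric way, due to Habegger and Lin \cite{HL}, is to cut the link open to a string link, whose Milnor invariants are integers, and then to account for the choice of cut. The algebraic way is to keep the quotients themselves. Friedman, Gadish, Koytcheff, Sinha and Walter \cite{FGKSW} recently did this by means of a Hopf algebra, the degree-zero bar cohomology of the link complement, and used it to separate links which the $\bar\mu$-invariants cannot.

The geometric data determine the algebraic data. The converse would be a nilpotent counterpart of Waldhausen's theorem that a link is determined by its group and peripheral system. Davis, Nagel, Orson and Powell \cite{DNOP} proved it at the level of triple linking numbers. Here we settle the question in all weights. The geometric relations involved are the following, where $\gamma_k$ denotes the $k$-th term of the lower central series.

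\begin{definition}
Two links $L,L'$ in $S^3$ are {\bf $k$-equivalent} if they are closures of string links with equal Milnor invariants of length at most $k$.

They are {\bf $k$-cobordant} if corresponding components cobound disjoint connected oriented surfaces $V_i\subset S^3\times[0,1]$ with the following property. Each $V_i$ has a push-off extending the zero-framed longitudes, and in the group of the complement of $\bigcup V_i$ modulo $\gamma_k$, the image of the fundamental group of this push-off is generated by the longitude.
\end{definition}

The elements of $\gamma_k$ are the loops which bound maps of gropes of class $k$, so $k$-cobordism approximates concordance by gropes.

\subsection{Completeness of the marked Hopf algebra}

Let $L$ be an $n$-component link with exterior $X$ and linking numbers $a_{ij}$, where $a_{ii}=0$. Write $\HH(L;R)=H^0_{\mathrm{Bar}}(X;R)$. This Hopf algebra is filtered by weight and is {\bf marked} by the Alexander dual basis $S_1,\dots,S_n$ of its primitives $H^1(X;R)$ \cite[Section 1.1]{FGKSW}. An {\bf isomorphism through weight $k$} is an isomorphism between the parts of weight $\le k$, as filtered coalgebras, which respects all products of total weight $\le k$.

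\begin{definition}\label{D:generic}
The link $L$ is {\bf primitive} if for every prime $p$ the graph on $\{1,\dots,n\}$ with an edge $ij$ whenever $p\nmid a_{ij}$ is connected.

Let $K_i\subset H^1(X;\C)$ and $Z_i\subset H^2(X;\C)$ be the kernels of restriction to the $i$-th boundary torus. The link is {\bf generic} if $n\ge6$ and for each $i$ there are $\alpha,\beta\in K_i$ with
\begin{equation}\label{E:generic}
\alpha\cup\beta=0\qquad\text{and}\qquad \alpha\cup K_i+\beta\cup K_i=Z_i .
\end{equation}
\end{definition}

Both conditions depend only on the linking matrix. For $n\ge6$ the second holds on a nonempty Zariski open set, and the proportion of integer matrices satisfying both tends to $1$ as $n$ grows (Proposition~\ref{P:generic}). The linking matrix of a closed chain of six circles is an example.

Let $L^*$ be the mirror image of $L$ with all orientations reversed. It has the same marked Hopf algebra as $L$.

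\begin{theorem}[Completeness]\label{T:marked}
Let $L$ and $L'$ be primitive links with $L$ generic, and let $k\geq 2$. The marked Hopf algebras $\HH(L;\Z)$ and $\HH(L';\Z)$ are isomorphic through weight $k$ if and only if $L'$ is $k$-equivalent to $L$ or to $L^*$.
\end{theorem}

The isomorphism is not assumed to respect meridians or longitudes. The Hopf algebra recovers them, much as a hyperbolic link group recovers its cusps.

\subsection{Meridians and longitudes}

For other links we add peripheral data. Let $\pi=\pi_1X$ and $\Gamma_k=\pi/\gamma_k\pi$. Let $(m_i,\ell_i)$ be the $i$-th meridian and zero-framed longitude, based along a common path. Primes denote the same objects for $L'$.

\begin{definition}
An isomorphism $\phi\colon\Gamma_k'\to\Gamma_k$ is {\bf peripheral} if it takes each pair $(m_i',\ell_i')$ to a conjugate of the pair $(m_i,\ell_i)$. Evaluation on a loop is an algebra homomorphism $\HH(L;R)\to R$, and all such homomorphisms form a group under convolution. An isomorphism of Hopf algebras is {\bf peripheral} if the induced isomorphism of these groups satisfies the same condition.
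\end{definition}

\begin{theorem}[Rigidity in each weight]\label{T:primitive}
Let $L$ be primitive and $k\ge2$. A link $L'$ is $k$-equivalent to $L$ if and only if there is a peripheral isomorphism $\Gamma_k'\to\Gamma_k$.
\end{theorem}

With no hypothesis on the links, rigidity holds when all weights are taken together.

\begin{theorem}[Rigidity for all links]\label{T:all}
For any two $n$-component links $L,L'$ in $S^3$ the following are equivalent.
\begin{enumerate}
\item[(a)] For every prime $p$ there is a peripheral isomorphism $\HH(L;\F_p)\cong\HH(L';\F_p)$.
\item[(b)] For every $k$ there is a peripheral isomorphism $\Gamma_k'\cong\Gamma_k$.
\item[(c)] The links are $k$-equivalent for every $k$.
\item[(d)] The links are $k$-cobordant for every $k$.
\end{enumerate}
\end{theorem}

In particular, bar cohomology over the fields $\F_p$ recovers integral Milnor invariants with exactly their geometric indeterminacy. The next example shows that the weights cannot be matched one at a time in general.

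\begin{example}\label{X:two}
Let $\sigma$ be the pure two-strand braid with linking number $2$, and let $\tau$ be a string link whose closure is the Whitehead link. The closures of $\sigma$ and $\sigma\tau^2$ admit a peripheral isomorphism $\Gamma_4'\cong\Gamma_4$, but they are not $4$-equivalent. See Section~\ref{S:example}.
\end{example}

\subsection{Relation to earlier work}

The closest result is \cite[Theorem 1.1]{DNOP}: for arbitrary links, a peripheral isomorphism modulo $\gamma_3$ exists exactly when the exteriors are bordant over $\Z^n$ rel boundary. Theorem~\ref{T:primitive} continues this to all weights for primitive links, and Example~\ref{X:two} shows that for arbitrary links the pattern breaks at the next step.

Links which are $k$-cobordant to the unlink were characterized by Igusa and Orr \cite{IO}. Stees \cite{St}, building on Cha and Orr \cite{CO}, characterizes $k$-cobordism in general by a homotopy invariant $h_k$, and the existence of peripheral isomorphisms by a weaker invariant $\bar\mu_k$. Theorem~\ref{T:all} says that for links in $S^3$ the weaker invariants, taken together, determine the stronger ones. For welded links, nilpotent peripheral systems were characterized by Colombari \cite{Co}. Rational moduli of link groups were studied by Markl and Papadima \cite{MP}.

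It is conjectured in \cite[Section 1.3]{FGKSW} that evaluation on longitudes in one degree may be equivalent to the leading-term invariant in the next. Theorems~\ref{T:marked} and~\ref{T:primitive} give such an equivalence for generic primitive links, with the truncated Hopf algebra in place of its leading term. This replacement is needed, since by Theorem~\ref{T:labute} the leading term of a primitive link depends only on its linking numbers.

We borrow the surgery argument of Section~\ref{S:bordism} from Cochran, Gerges and Orr \cite{CGO} and from \cite{DNOP}. Lemma~\ref{L:weight} extends a vanishing result of \cite{IO} for free groups. Condition \eqref{E:generic} is modeled on the criteria for inert relations due to Anick \cite{An}, Labute and Schmidt \cite{Sc}.

We obtain no bound on the weight needed in Theorem~\ref{T:all}(a) to guarantee $k$-equivalence for a given $k$. We also do not know the weakest hypothesis under which Theorem~\ref{T:marked} holds.

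\subsection{Conventions}

Links are smooth, ordered and oriented, and cochains are singular. Homology has integer coefficients unless others are shown. We write $F$ for the free group and $\LL=\bigoplus\LL_w$ for the free Lie ring on $x_1,\dots,x_n$. We use the fact that a finitely generated nilpotent group has the same cohomology with finite coefficients as its profinite completion \cite[I.2.6]{Se}.

\section{Hopf algebras, nilpotent quotients and bordism}

In this section we translate the Hopf algebras into groups, and we reduce $k$-equivalence to the vanishing of a class in $H_3(\Gamma_k)$.

\subsection{From Hopf algebras to groups}

Let $R$ be $\Z$ or $\F_p$, and let $I\subset R[\pi]$ be the augmentation ideal. By Gadish \cite[Theorem 1.3]{Ga}, the part of $\HH(L;R)$ of weight $\le k$ is naturally $\Hom(R[\pi]/I^{k+1},R)$, with coproduct dual to multiplication.

The product is the pointwise product of functions on $\pi$. Indeed, it is dual to a natural ring homomorphism $\delta$ of completed group rings, so $\delta(g)=f(g\otimes1,1\otimes g)$ for a series $f$ determined by the circle. Multiplicativity on the $2$-torus says that $f$ is grouplike, and the unit axiom then forces $\delta(g)=g\otimes g$.

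Put $y_i=\sum_ja_{ij}x_j$ and $\rho_i=[x_i,y_i]$. Let $\rr\subset\LL$ be the ideal generated by the $\rho_i$, and let $\g=\LL/\rr$. Note that $\sum\rho_i=0$.

\begin{theorem}[Labute \cite{La}; see also \cite{An}]\label{T:labute}
If $L$ is primitive, then $\g$ is the graded Lie ring of the lower central series of $\pi$ and is free as an abelian group. Moreover, $\rr/[\rr,\rr]$ is a free $U\g$-module on $\rho_1,\dots,\rho_{n-1}$.
\end{theorem}

Hence $\g$, and its reduction over any field, has cohomological dimension at most $2$. Also, the graded ring of $\Z[\pi]$ is $U\g$, since the natural surjection from the torsion-free ring $U\g$ is a rational isomorphism \cite{Qu}. Likewise the graded ring of $\Z[\Gamma_N]$ is $U(\g/\g_{\ge N})$.

\begin{lemma}\label{L:dictionary}
\begin{enumerate}
\item Isomorphisms $\HH(L;\F_p)\cong\HH(L';\F_p)$ correspond to isomorphisms of the pro-$p$ completions of $\pi'$ and $\pi$.
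\item For primitive links, marked isomorphisms $\HH(L;\Z)\cong\HH(L';\Z)$ through weight $k$ correspond to isomorphisms $\Gamma'_{k+1}\to\Gamma_{k+1}$ inducing the identity of $H_1=\Z^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\HH(L;\F_p)$ consists of the continuous $\F_p$-valued functions on the pro-$p$ completion, which gives (1).

For (2), it suffices to identify $\Gamma_{k+1}$ with the grouplike elements of $\Z[\pi]/I^{k+1}$ for the truncated coproduct. It embeds there because $\g$ embeds in $U\g$. If a grouplike element is congruent to $1$ modulo $I^w$, then its leading term is primitive in $U\g$. By the Poincar\'e--Birkhoff--Witt theorem this term lies in $\g_w$. Divide by a corresponding element of $\gamma_w\pi$ and induct on $w$.
\end{proof}

\subsection{String links}\label{S:string}

We recall some facts from \cite{HL}. Disjoint basing paths for $L$ form a tree, which thickens to a disk meeting each component once. Cutting along the disk gives a string link with closure $L$, whose exterior $Y$ is $X$ with the tree drilled out. Every choice of homotopy classes of basing paths arises in this way.

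The meridians identify $\pi_1Y/\gamma_N$ with $F/\gamma_NF$ for all $N$. The longitudes become elements $\lambda_i\in\varprojlim F/\gamma_NF$, and their classes modulo $\gamma_k$ are equivalent to the Milnor invariants of length $\le k$. We have
\begin{equation}\label{E:artin}
\prod_i\lambda_ix_i\lambda_i^{-1}=\prod_ix_i
\qquad\text{and}\qquad
\Gamma_N=F/\langle\!\langle\gamma_NF,\ [x_i,\lambda_i]\rangle\!\rangle .
\end{equation}
So $k$-equivalent links admit a peripheral isomorphism $\Gamma_k'\cong\Gamma_k$, and also an isomorphism $\Gamma'_{k+1}\cong\Gamma_{k+1}$ preserving meridians.

Finally, let $w\ge2$ and let $d_i\in\LL_w$ satisfy $\sum[d_i,x_i]=0$. Then there is a string link whose longitudes lie in $\gamma_w$ and have leading terms $d_i$. Stacking with it changes the longitudes of any string link by the $d_i$, modulo $\gamma_{w+1}$.

\begin{lemma}\label{L:cobordism}
If two links are $2k$-equivalent then they are $k$-cobordant. If they are $k$-cobordant then there is a peripheral isomorphism $\Gamma_k'\cong\Gamma_k$.
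\end{lemma}

\begin{proof}
Let $\sigma,\sigma'$ be string links with the same Milnor invariants of length $\le2k$. Then $\sigma'$ is concordant to $\sigma\tau$, where these invariants vanish for $\tau$. By \cite{IO}, the closure of $\tau$ bounds disjoint surfaces in $B^4$ whose push-offs carry only elements of $\gamma_k$. The closure of $\sigma\tau$ is a band sum of the closures of $\sigma$ and $\tau$. Cut the bands and cap off with these surfaces to get a $k$-cobordism.

Conversely, let $E$ be the exterior of a $k$-cobordism $\bigcup V_i$. By the Thom isomorphism, $H_1(X)\cong H_1(E)$, and $H_2(E)$ is generated by tori $c\times m_i$ with $c$ a loop in $V_i$. We may take each $c$ to be $\ell_i$ or to lie in $\gamma_k$. Tori of the first kind come from $X$, and those of the second kind vanish in $H_2(\pi_1E/\gamma_k)$. Dwyer's theorem \cite{Dw} gives $\Gamma_k\cong\pi_1E/\gamma_k$, and similarly for $\Gamma_k'$. Transport along $V_i$ takes $(m_i',\ell_i')$ to $(m_i,\ell_i)$, because the two longitudes are homologous in $V_i$ and $\pi_1V_i$ has cyclic image.
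\end{proof}

\subsection{The bordism class}\label{S:bordism}

Let $Q$ be a quotient of $\pi$. A {\bf peripheral map} $b=(\phi;g_1,\dots,g_n)$ from $L'$ to $Q$ consists of a homomorphism $\phi\colon\pi'\to Q$ and elements $g_i\in Q$ with
\[
\phi(m_i')=g_im_ig_i^{-1},\qquad \phi(\ell_i')=g_i\ell_ig_i^{-1}.
\]
The $g_i$ specify homotopies between the maps of $X$ and $X'$ to $BQ$ along the boundary tori. We thus get a map $X\cup_\partial-X'\to BQ$ and a class $\theta(b)\in H_3(Q)$, natural in $Q$.

Suppose $b$ induces an isomorphism $\Gamma'_k\to\Gamma_k$, and $b'=(\phi';g'_i)$ is a peripheral map from a third link to $\Gamma_k'$. Put $bb'=(\phi\phi';\phi(g_i')g_i)$. The identity $X-X''=(X-X')+(X'-X'')$ of cycles gives
\begin{equation}\label{E:cocycle}
\theta(bb')=\theta(b)+\phi_*\theta(b').
\end{equation}

\begin{proposition}\label{P:surgery}
Suppose a peripheral map $b$ induces an isomorphism $\Gamma_k'\to\Gamma_k$ and has $\theta(b)=0$ in $H_3(\Gamma_k)$. Then for every string link closing to one of $L,L'$ there is a string link closing to the other with the same longitudes modulo $\gamma_k$.
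\end{proposition}

\begin{proof}
The hypothesis is symmetric, so we start with a string link for $L$. Since $\Omega_3(B\Gamma_k)=H_3(\Gamma_k)$, there is a bordism from $X$ to $X'$ over $B\Gamma_k$, rel boundary. Give it a handle decomposition with handles of index $1$, $2$ and $3$.

Because $\pi\to\Gamma_k$ is onto, the core of each $1$-handle closes up through $X$ to a circle that is null-homotopic in $B\Gamma_k$. Surgery on this circle replaces the $1$-handle by a $2$-handle. Treat the $3$-handles in the same way from the other end. Thus $X'$ is obtained from $X$ by surgery on a framed link $c$ whose components lie in $\gamma_k\pi$.

Move $c$ off the tree defining the string link, so that $c\subset Y$. The kernel of $\pi_1Y\to\pi$ is normally generated by the meridians of the edges of the tree. Passing $c$ through these edges is an isotopy in $X$, and by such moves we can change the class of each component by any element of that kernel. Since $\gamma_k\pi_1Y\to\gamma_k\pi$ is onto, we can arrange that the components of $c$ lie in $\gamma_k\pi_1Y$.

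The cutting disk survives the surgery and defines a string link for $L'$, with exterior $Y'$. The trace of the surgery on $Y$ has fundamental group $F/\gamma_kF$ modulo $\gamma_k$. The map to this group from $\pi_1Y'/\gamma_k=F/\gamma_kF$ fixes the meridians, so it is the identity. It takes the new longitudes to the old ones.
\end{proof}

\section{Primitive links}

Throughout this section $L$ is primitive.

\subsection{Rigidity in each weight}

\begin{lemma}\label{L:weight}
The map $H_3(\Gamma_{2k-1})\to H_3(\Gamma_k)$ is zero.
\end{lemma}

\begin{proof}
Let $\q=\g/\g_{\ge N}$. We claim that $H_3(\q)$ is concentrated in weights $w$ with $N<w\le 2N-1$. For $w\le N$, the terms $\Lambda^2,\Lambda^3,\Lambda^4$ of the Chevalley--Eilenberg complexes of $\q$ and $\g$ agree in weight $w$, and $H_3(\g)=0$.

For the upper bound, consider a chain $a\wedge b\wedge[x,d]$ with $x$ of degree $1$. Every other term in the boundary of $a\wedge b\wedge x\wedge d$ has $x$ or $d$ as a factor. By induction on the least degree of a factor, every $3$-chain is homologous to one in $\q_1\wedge\Lambda^2\q$. This group vanishes in weights above $2N-1$, which proves the claim.

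Now let $I$ be the augmentation ideal of $\Z[\Gamma_N]$, and filter the complex $I^{\otimes *}$, which computes $H_*(\Gamma_N)$, by total $I$-adic degree. The associated graded is the bar complex of $U\q$, with homology $H_*(\q)$. Say that a $\Q/\Z$-valued cochain has weight $\le w$ if it kills the terms of degree greater than $w$. If $H_3(\q)$ vanishes in weight $w$, then a $3$-cocycle of weight $\le w$ is cohomologous to one of weight $\le w-1$.

Every class in $H^3(\Gamma_k;\Q/\Z)$ has a representative of finite weight. Indeed, it is a sum of classes pulled back from finite $p$-groups with coefficients in $\Z/p^a$, and there the augmentation ideal is nilpotent. By the upper bound for $N=k$, it has a representative of weight $\le2k-1$. By the lower bound for $N=2k-1$, the pullback of this representative to $\Gamma_{2k-1}$ is a coboundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:primitive}]
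Necessity was noted in Section~\ref{S:string}. Suppose a peripheral isomorphism $\Gamma_k'\to\Gamma_k$ is given, and rebase $L'$ so that it takes $(m_i',\ell_i')$ to $(m_i,\ell_i)$. Let $\sigma'$ be a string link for this basing. Under $x_i\mapsto m_i$, its longitudes $\lambda_i'$ map to $\ell_i$ in $\Gamma_k$.

We improve this congruence by changing $\sigma'$ in lengths greater than $k$. Suppose $\lambda_i'\mapsto\ell_i$ in $\Gamma_w$ for some $w\ge k$. Write the image of $\lambda_i'$ in $\Gamma_{w+2}$ as $\delta_i\ell_i$ with $\delta_i\in\gamma_w$. Since $\ell_i$ commutes with $m_i$, equation \eqref{E:artin} gives $\prod\delta_im_i\delta_i^{-1}=\prod m_i$. Hence $\sum[\bar\delta_i,x_i]=0$ in $\g_{w+1}$, where $\bar\delta_i\in\g_w$ is the class of $\delta_i$.

Lift $\bar\delta_i$ to $d_i\in\LL_w$, so that $\sum[d_i,x_i]\in\rr_{w+1}$. The ideal $\rr$ is generated in degree $2$, so $\rr_{w+1}=[\rr_w,\LL_1]$. We may therefore choose the lifts with $\sum[d_i,x_i]=0$. After stacking $\sigma'$ with a string link realizing the $-d_i$, the congruence holds in $\Gamma_{w+1}$.

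Repeating this, we reach a string link $\sigma''$ which has the same longitudes as $\sigma'$ modulo $\gamma_k$, and whose longitudes map to $\ell_i$ in $\Gamma_{2k-1}$. By \eqref{E:artin}, the assignment $x_i\mapsto m_i$ is a peripheral map from its closure to $\Gamma_{2k-1}$. The reduction of this map to $\Gamma_k$ induces an isomorphism, and it has $\theta=0$ by Lemma~\ref{L:weight}. Proposition~\ref{P:surgery} gives a string link for $L$ with the same longitudes as $\sigma''$, and hence as $\sigma'$, modulo $\gamma_k$.
\end{proof}

\subsection{Recovering meridians and longitudes}

Identify $H^2(X;\C)$ with $\{z\in\C^n:\sum z_j=0\}$ by evaluation on the boundary tori. Up to an overall sign, the $j$-th coordinate of $\alpha\cup\beta$ is $(\alpha\wedge\beta)(\rho_j)$. Equivalently,
\begin{equation}\label{E:cup}
S_j\cup S_l=a_{jl}(e_j-e_l).
\end{equation}
The space $K_i$ is the annihilator of $x_i$ and $y_i$, and $Z_i$ is given by $z_i=0$. Both have dimension $n-2$.

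The next lemma says that the boundary tori of a generic link have no deformations other than conjugation.

\begin{lemma}\label{L:torus}
Let $L$ be primitive and generic, and let $w\ge2$. If $a,b\in\g_w$ satisfy $[a,y_i]+[x_i,b]=0$, then $a=[c,x_i]$ and $b=[c,y_i]$ for some $c\in\g_{w-1}$.
\end{lemma}

\begin{proof}
Write $x=x_i$ and $y=y_i$, and let $\ft$ be their span. We first work over $\C$.

The classes $\alpha,\beta$ in \eqref{E:generic} are independent, since $\alpha\cup K_i$ has dimension at most $n-3$. Extend them to a basis of $K_i$. Choose elements $v_1,v_2,u_1,\dots,u_{n-4}$ of $\g_1\otimes\C$ dual to this basis. Together with $x,y$ they form a basis of $\g_1\otimes\C$. The relations of $\g\otimes\C$ are $[x,y]$ and $n-2$ others. By \eqref{E:generic}, none involves $[v_1,v_2]$, and the $n-2$ others have linearly independent components in the span of the $[u_r,v_s]$.

Assign the values $1,1,3,4$ to the letters $x,y,u_r,v_s$, respectively. Order words by total value and then lexicographically, with $y>x$ and with every $u_r$ above every $v_s$. After row reduction, the leading words of the relations are $yx$ and $n-2$ distinct words $u_rv_s$. These words have no overlaps. By the diamond lemma \cite{Be}, the words avoiding them form a basis of $U=U(\g\otimes\C)$.

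A basis word is either a monomial $x^ey^f$, or is uniquely of the form $t\,\omega\,t'$, where $t,t'$ are arbitrary such monomials and $\omega$ is a basis word beginning and ending with letters other than $x,y$. So, as a bimodule over $\C[x,y]$, the algebra $U$ is the direct sum of $\C[x,y]$ and a free bimodule. The second summand is then a free module over $\C[\operatorname{ad}x,\operatorname{ad}y]$. By exactness of the Koszul complex, there is $c\in U$ of degree $w-1$ with
\[
a\equiv[c,x],\qquad b\equiv[c,y]\qquad\bmod\ \C[x,y].
\]
Symmetrization gives an $\operatorname{ad}$-equivariant, degree-preserving retraction $U\to\g\otimes\C$ which maps $\C[x,y]$ into $\ft$. Apply it. Since $\ft$ lies in degree $1$ and $w\ge2$, we obtain a solution over $\C$, and hence over $\Q$.

Now let $N\ge1$ be least such that $Na=[c,x]$ and $Nb=[c,y]$ for some $c\in\g_{w-1}$, and suppose a prime $p$ divides $N$. Then $c$ commutes with $x$ and $y$ modulo $p$. These two are independent modulo $p$ by primitivity. The Lie algebra $\g\otimes\F_p$ has cohomological dimension at most $2$, so it has no $3$-dimensional abelian subalgebra. Thus $c\in\ft+p\g$. Subtracting an element of $\ft$ and dividing by $p$ contradicts the minimality of $N$.
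\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:marked}]
Sufficiency follows from Section~\ref{S:string} and Lemma~\ref{L:dictionary}. Conversely, by that lemma we are given an isomorphism $\phi\colon\Gamma'_{k+1}\to\Gamma_{k+1}$ inducing the identity on $H_1$.

We first compare linking numbers. Since $k\ge2$, the $\rho_j'$ and the $\rho_j$ have the same span. Fix $i$ and write $\rho_i'=\sum_jc_j\rho_j$. For $j,l\ne i$, the coefficient of $[x_j,x_l]$ gives $a_{jl}(c_j-c_l)=0$. By \eqref{E:generic} and \eqref{E:cup}, the vectors $a_{jl}(e_j-e_l)$ with $j,l\ne i$ span $Z_i$, so the $c_j$ with $j\neq i$ are all equal. Hence $\rho_i'$ is a multiple of $\rho_i$. By symmetry and connectedness of the linking matrix, the multiple is independent of $i$. It is $\pm1$ because both links are primitive. Replacing $L$ by $L^*$ if necessary, we may assume $a'_{ij}=a_{ij}$.

Fix $i$ again. The pair $(\phi m_i',\phi\ell_i')$ now agrees with $(m_i,\ell_i)$ modulo $\gamma_2$. Suppose that a conjugate of it has the form $(am_i,b\ell_i)$ with $a,b\in\gamma_w$, where $2\le w<k$. These two elements commute in $\Gamma_{w+2}$, so $[\bar a,y_i]+[x_i,\bar b]=0$ in $\g_{w+1}$. Let $c$ be given by Lemma~\ref{L:torus}. After conjugating by a representative of $-c$, the pair agrees with $(m_i,\ell_i)$ modulo $\gamma_{w+1}$. By induction, $\phi$ is peripheral modulo $\gamma_k$, and Theorem~\ref{T:primitive} finishes the proof.
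\end{proof}

\begin{proposition}\label{P:generic}
For $n\ge6$, condition \eqref{E:generic} holds for all $i$ on a nonempty Zariski open set of linking matrices. The lower density of the integer matrices which are both primitive and generic tends to $1$ as $n\to\infty$.
\end{proposition}

\begin{proof}
It suffices to treat $i=n$. Take $a_{jl}=1$ on the edges of the hexagon with vertices $1,2,n-2,n,n-1,3$ in cyclic order, and on the edges from $1$ to $4,\dots,n-3$. Let all other entries be zero. Then $K_n$ is spanned by $S_1,\dots,S_{n-3}$ and $\beta=S_{n-2}-S_{n-1}$. With $\alpha=S_1$ we have $\alpha\cup\beta=0$. The products $\alpha\cup S_j$ for $2\le j\le n-3$, together with $\beta\cup S_2$ and $\beta\cup S_3$, correspond under \eqref{E:cup} to the edges of a tree on $\{1,\dots,n-1\}$. So they span $Z_n$.

The second equation of \eqref{E:generic} says that $(\alpha,\beta)\mapsto\alpha\cup\beta\in Z_n$ is a submersion at the given point. By the implicit function theorem, the condition persists for all nearby complex matrices. The set of matrices satisfying it is constructible, so it contains a nonempty Zariski open set. The complement of such a set has density zero.

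A matrix fails to be primitive only if, for some proper nonempty set $J$ of indices, the $s=|J|(n-|J|)$ entries $a_{jl}$ with $j\in J$ and $l\notin J$ have a common factor. This event has density $1-1/\zeta(s)=O(2^{-s})$, and the sum over $J$ tends to $0$.
\end{proof}

\section{Arbitrary links}

\subsection{From finite quotients to cobordism}

Without primitivity, Lemma~\ref{L:weight} is unavailable. In its place we use Proposition~\ref{P:cd}, by which the pro-$p$ completion of a link group has no third homology, together with a local-to-global argument. For a group $W$, let $W(m)$ be the subgroup generated by $m$-th powers. It has finite index when $W$ is finitely generated and nilpotent.

\begin{lemma}\label{L:hasse}
Let a polycyclic group $\mathcal B$ act on a finitely generated nilpotent group $W$, and let $K,K'$ be normal subgroups of $W$. Suppose that for every $m$ some element of $\mathcal B$ takes $K'W(m)$ to $KW(m)$. Then some element of $\mathcal B$ takes $K'$ to $K$.
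\end{lemma}

\begin{proof}
By Grunewald and Segal \cite{GS}, two subgroups of a polycyclic group are conjugate if their images in every finite quotient are conjugate. Apply this to $W\rtimes\mathcal B$, each of whose finite quotients kills some $W(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:all}]
Lemma~\ref{L:cobordism} gives (c)$\Rightarrow$(d)$\Rightarrow$(b). Assume (b). Each quotient of $\pi$ by a term of its lower $p$-central series then receives a finite, nonempty set of peripheral maps inducing isomorphisms from the corresponding quotient of $\pi'$. Passing to the inverse limit and using Lemma~\ref{L:dictionary} gives (a).

Now assume (a) and fix $k$. By Proposition~\ref{P:surgery}, it suffices to find a peripheral isomorphism $\Gamma_k'\to\Gamma_k$ with $\theta=0$.

\emph{Finite quotients.} For each $p$ we have a peripheral isomorphism of pro-$p$ completions, and we fix conjugating elements for it. The finite group $\Gamma_k/\Gamma_k(m)$ is the product of its Sylow subgroups. So we obtain compatible peripheral isomorphisms
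\[
b_m\colon\Gamma_k'/\Gamma_k'(m)\longrightarrow\Gamma_k/\Gamma_k(m).
\]
The $p$-primary part of $\theta(b_m)$ comes from $\varprojlim H_3(G/U)=H_3(G;\Z_p)$, where $G$ is the pro-$p$ completion of $\pi$ and $U$ ranges over its open normal subgroups. By Proposition~\ref{P:cd}, $\theta(b_m)=0$.

\emph{Lifting the isomorphisms.} Let $W$ be the free product of $n$ copies of $\Z^2$, modulo $\gamma_k$. The peripheral pairs define surjections $q\colon W\to\Gamma_k$ and $q'\colon W\to\Gamma_k'$, with kernels $K$ and $K'$.

For an $n$-tuple $w=(w_i)$ in $W$, let $\beta_w$ be the automorphism of $W$ which conjugates the $i$-th factor by $w_i$. The tuples form a group $\mathcal B$ under $(wv)_i=\beta_w(v_i)w_i$, and this group acts on $W$. It is polycyclic, as one sees by filtering it by the tuples with entries in $\gamma_jW$. If $\beta_w(K')=K$, then $w$ induces a peripheral isomorphism $b(w)\colon\Gamma_k'\to\Gamma_k$ with $g_i=q(w_i)$. This construction respects composition.

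Lift the conjugating elements of the $b_m$ to a tuple $\hat w$ in the profinite completion of $W$. Any $w\in\mathcal B$ congruent to $\hat w$ modulo $W(m)$ satisfies $\beta_w(K')W(m)=KW(m)$. Fix $m$ and one such $w$. Apply Lemma~\ref{L:hasse} to $\beta_w(K')$ and $K$, with the subgroup of $\mathcal B$ consisting of tuples with entries in $W(m)$. We obtain $w^{(m)}\in\mathcal B$, congruent to $\hat w$ modulo $W(m)$, which takes $K'$ to $K$. Then $b(w^{(m)})$ reduces to $b_m$, so $\theta(b(w^{(m)}))$ dies in $H_3(\Gamma_k/\Gamma_k(m))$.

Put $V=H_3(\Gamma_k)$. Given $d\geq1$, the finite group $H^3(\Gamma_k;\Z/d)$ is pulled back from $\Gamma_k/\Gamma_k(m)$ for a suitable $m$. For this $m$, every homomorphism $V\to\Z/d$ kills $\theta(b(w^{(m)}))$, which therefore lies in $dV$.

\emph{Killing the bordism class.} The tuples taking $K'$ to $K$ form a coset $\mathcal Aw_0$, where $\mathcal A\subset\mathcal B$ is the stabilizer of $K$. By \eqref{E:cocycle}, the group $\mathcal A$ acts on $V\oplus\Z$ by
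\[
a\cdot(v,j)=\big(b(a)_*v+j\,\theta(b(a)),\ j\big),
\]
and $a\cdot(\theta(b(w_0)),1)=(\theta(b(aw_0)),1)$. We have shown that this orbit contains an element congruent to $(0,1)$ modulo any given $d$. Apply Lemma~\ref{L:hasse} to the cyclic subgroups generated by $(\theta(b(w_0)),1)$ and $(0,1)$. It gives $a\in\mathcal A$ with $\theta(b(aw_0))=0$.
\end{proof}

\subsection{An example with linking number two}\label{S:example}

We verify Example~\ref{X:two}. Let $L$ and $L'$ be the closures of $\sigma$ and $\sigma\tau^2$. The longitudes of $\tau$ lie in $\gamma_3F$, so modulo $\gamma_4F$ those of $\sigma$ and $\sigma\tau^2$ differ by squares of elements of $\gamma_3F$. In $\Gamma_4$ we have $[m_1,m_2]^2\in\gamma_3$, so $\gamma_3\Gamma_4$ has exponent $2$. By \eqref{E:artin} there is a peripheral isomorphism $\Gamma_4'\cong\Gamma_4$.

Map $\pi$ onto the quaternion group $Q_8$ by $m_1\mapsto\mathbf i$ and $m_2\mapsto\mathbf j$. All peripheral maps from $L'$ to $Q_8$ have the same class $\theta\in H_3(Q_8)=\Z/8$. Indeed, any two have conjugate homomorphisms $\phi$. Once these are made equal, their elements $g_i$ differ by elements of the centralizers $\langle\mathbf i\rangle$ and $\langle\mathbf j\rangle$. Such a change alters $\theta$ by classes of maps $T^3\to B\Z/4$, which vanish because these maps factor through a circle.

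Suppose string links for $L$ and $L'$, with exteriors $Y$ and $Y'$, have the same longitudes modulo $\gamma_3$. Then $Y\cup_\partial-Y'$ maps to the Heisenberg manifold $M=B(F/\gamma_3F)$ with some degree $e$. Since $X$ and $X'$ are obtained from $Y$ and $Y'$ by attaching the same handle, $\theta=e[M]$ in $H_3(Q_8)$.

If the longitudes agree modulo $\gamma_4$, the map to $M$ lifts to $B(F/\gamma_4F)$. Then $e=0$, because $H^2(M;\Q)$ dies on $F/\gamma_4F$ and $H^3(M;\Q)=H^1\cup H^2$. For $\sigma$ and $\sigma\tau^2$, on the other hand, $e=\pm2$. This is because the degree is additive under stacking, and zero surgery on the Whitehead link is $M$ itself.

It remains to see that $2[M]\ne0$. The transfer to $H_3(\langle\mathbf i\rangle)=\Z/4$ takes $[M]$ to the class of a double cover $\tilde M$. The torsion subgroup of $H_1(\tilde M)$ has order $2$ and is generated by $z=[x_1,x_2]$, which maps to $-1$. Let $\chi\colon\langle\mathbf i\rangle\to\Q/\Z$ be injective. On $\tilde M$, the Bockstein of $\chi$ is nonzero and hence dual to $z$. Its product with $\chi$ therefore evaluates to $\chi(z)=\frac12$. So the transfer of $[M]$ is nonzero, and $[M]$ has order at least $4$. Thus $\theta\neq0$, and the links are not $4$-equivalent.

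\appendix
\section{The third homology of a completed link group}

Fix a prime $p$ and write $\F=\F_p$. Let $G$ be the pro-$p$ completion of the group of a link $L$, and let $\Lambda=\F[[G]]$. Here we supply the ingredient used in the proof of Theorem~\ref{T:all}.

\begin{proposition}\label{P:cd}
The group $G$ has cohomological dimension at most $2$. In particular, $H_3(G;\Z_p)=0$.
\end{proposition}

For primitive links this is due to Blomer, Linnell and Schick \cite{BLS}, following Labute. Splittings of pro-$p$ groups were studied by Weigel and Zalesskii \cite{WZ} and by Wingberg \cite{Wi}, but we do not use their results. The treatment of torsion is suggested by Crisp's work on Poincar\'e complexes \cite{Cr}.

Since $X$ is a finite complex, its homology and cohomology with profinite coefficients commute with inverse limits. In degree one they agree with those of $G$. For a closed subgroup $S\le G$, Shapiro's lemma gives $H_1(X;\Z_p[[G/S]])=S^{\mathrm{ab}}$.

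\subsection{Torsion}

\begin{lemma}\label{L:lift}
Let $S\le G$ be closed. A class $u\in H^1(G;\F[[G/S]])$ which restricts to zero on $S$ lifts to $H^1(G;\Z_p[[G/S]])$.
\end{lemma}

\begin{proof}
Represent $u$ by a derivation vanishing on $S$. It descends to a map $\bar u\colon G/S\to\F[[G/S]]$ with $\bar u(gz)=u(g)+g\bar u(z)$. We regard the values of $\bar u$ as measures on $G/S$.

Let $U\supseteq S$ be open, and let $T$ be the ring of functions $G/U\to\F[[t]]$. For $y\in G/S$, let $e_y\in T$ be $t$ times the indicator function of $yU$. Define a continuous map $\Phi\colon G/S\to T$, recursively in powers of $t$, by
\[
\Phi(z)=1+\int_{G/S}\Phi(y)\,e_y\;d\bar u(z)(y).
\]
Put $\varphi(g)=\Phi(gS)$. We claim that $\Phi(gz)=\varphi(g)\cdot g\Phi(z)$. If this holds modulo $t^m$, then modulo $t^{m+1}$ we have
\[
\Phi(gz)=\varphi(g)+\int\Phi(gy)\,e_{gy}\;d\bar u(z)(y)=\varphi(g)+\varphi(g)\cdot g(\Phi(z)-1),
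\]
which proves the claim.

Evaluating $\varphi$ at the coset $U$ therefore gives a homomorphism $U\to1+t\F[[t]]$. Its linear term is the image $u_U\in H^1(G;\F[G/U])=\Hom(U,\F)$ of $u$. The group $1+t\F[[t]]$ is abelian and torsion-free, so $u_U$ kills the torsion of $U^{\mathrm{ab}}$ and lifts to $\Z_p$. The sets of such lifts are compact and nonempty, so they have a nonempty inverse limit over $U$.
\end{proof}

\begin{lemma}\label{L:torsion}
The group $G$ is torsion-free.
\end{lemma}

\begin{proof}
Add a small meridian circle to each component of $L$. The old link group is a retract of the new one. So we may assume that the completed group $\Z_p^2$ of each boundary torus injects into $G^{\mathrm{ab}}$.

Let $S\ne1$ be finite and put $M=\Z_p[[G/S]]$. Each peripheral $\Z_p^2$ acts freely on $G/S$, so $H_1(\partial X;M)=0$. Hence $S^{\mathrm{ab}}=H_1(X;M)$ embeds in $H_1(X,\partial X;M)\cong H^2(X;M)$, which therefore has an element of order $p$. So some class in $H^1(X;M/p)$ does not lift to $M$. By Lemma~\ref{L:lift},
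\begin{equation}\label{E:res}
H^1(G;\F[[G/S]])\longrightarrow H^1(S;\F[[G/S]])\quad\text{is nonzero.}
\end{equation}
Suppose $S$ acts freely outside a closed invariant subset $Z\subset G/S$. Then $\F[[G/S]]/\F[[Z]]$ is an inverse limit of free $\F[S]$-modules, so the target of \eqref{E:res} is $H^1(S;\F[[Z]])$.

First let $S$ have order $p$, with normalizer $N$. We may take $Z=N/S$, and the target is $\F[[N/S]]$. Restricted classes are $N$-invariant, and the completed group algebra of an infinite pro-$p$ group has no nonzero invariants. So $N$ is finite. It follows that every nontrivial finite subgroup has finite normalizer.

Fix a subgroup $C$ of order $p$. A finite subgroup containing $C$ centralizes some subgroup of order $p$ of the finite group $N_G(C)$, so such subgroups have bounded order. Let $S$ be a maximal one. Then $N_G(S)=S$.

Distinct maximal finite subgroups meet trivially. Otherwise, choose two, $S_1$ and $S_2$, whose intersection $D$ contains a given subgroup of order $p$ and is as large as possible. A maximal finite subgroup containing $N_G(D)$ meets each $S_j$ in a group larger than $D$. It therefore equals both, which is absurd.

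Thus $S$ acts freely on $G/S$ away from the base point. The augmentation identifies the target of \eqref{E:res} with $\Hom(S,\F)$, so some character of $G$ is nonzero on $S$. This is impossible, because $G^{\mathrm{ab}}=\Z_p^n$ is torsion-free.
\end{proof}

\subsection{Splitting}

Let $P=G\amalg\Z_p$ be the free pro-$p$ product. Then $P=N\rtimes G$, where $N$ is the inverse limit of the free pro-$p$ groups on the finite sets $G/U$, for $U$ open and normal. Their Zassenhaus filtrations give a filtration $N=N_1\supset N_2\supset\cdots$ with
\[
N_m/N_{m+1}=\varprojlim\mathcal L_m(G/U).
\]
Here $\mathcal L_m(G/U)$ is the degree $m$ part of the free restricted Lie algebra on $G/U$. In particular, $N_1/N_2=\Lambda$.

\begin{lemma}\label{L:lie}
For every $m$, we have $H_1(G;N_m/N_{m+1})=0$.
\end{lemma}

\begin{proof}
Fix $U$, with Frattini subgroup $U'$. By Lemma~\ref{L:torsion} and compactness, there is an open normal subgroup $V\subset U'$ such that $g^{m!}\in V$ implies $g\in U'$. The module $\mathcal L_m(G/V)$ is a direct sum indexed by multisets of size $m$ in $G/V$. If $g$ fixes such a multiset, then $g^{m!}\in V$. So this module is induced from $U'$, and its $H_1$ over $G$ comes from its $H_1$ over $U'$. The map to $H_1(G;\mathcal L_m(G/U))$ therefore factors through
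\[
H_1(U';\mathcal L_m(G/U))\longrightarrow H_1(U;\mathcal L_m(G/U)).
\]
This map is zero, since $U$ acts trivially on the coefficients and $U'=U^p[U,U]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:cd}]
We induct on the number of components. The space $X$ is homotopy equivalent to a $2$-complex, and $H_1(X;\Lambda)=0$. If $H_2(X;\Lambda)=0$, then the cellular chains form a free resolution of $\F$ of length $2$, and we are done.

Otherwise, duality gives a nonzero class $u\in H^1(X,\partial X;\Lambda)$. Consider lifts of $X\to BG$ to $B(P/N_m)$ which agree on $\partial X$ with the lift given by $G\subset P$. For $m=2$, these are classified by $H^1(X,\partial X;\Lambda)$. The obstruction to passing from $m$ to $m+1$ lies in
\[
H^2(X,\partial X;N_m/N_{m+1})\cong H_1(X;N_m/N_{m+1}),
\]
which vanishes by Lemma~\ref{L:lie}. In the limit, $u$ yields a section $\psi\colon G\to P$ and elements $\alpha_i\in N$ such that $\psi$ is conjugation by $\alpha_i$ on the $i$-th peripheral subgroup. The meridians generate $G$ and $u\neq 0$, so the $\alpha_i$ are not all equal.

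Let $H=\psi(G)$, which is isomorphic to $G$. We use the Kurosh theorem for finitely generated closed subgroups of free pro-$p$ products \cite{HR}. It provides representatives $\tau$ of the double cosets $H\backslash P/G$ such that $H$ is the free pro-$p$ product of the nontrivial groups $H\cap\tau G\tau^{-1}$ and a further factor. Let $\tau$ represent $\alpha_1$, and put $A=H\cap\tau G\tau^{-1}$ and $J=\{i:\alpha_i\in H\tau G\}$. Then $H=A\amalg B$, where $\psi(m_i)$ is conjugate in $H$ into $A$ for $i\in J$, and into $B$ for $i\notin J$.

Suppose $J$ contains every index. Then $A$ surjects onto $H^{\mathrm{ab}}$, so $H\subset\tau G\tau^{-1}$. Distinct conjugates of a free factor meet trivially and the factor is its own normalizer \cite[Theorem 9.1.12]{RZ}. Hence $\alpha_iG=\tau G$ for all $i$. As $N\cap G=1$, the $\alpha_i$ are all equal, a contradiction.

So $J$ is a nonempty proper subset. Comparing abelianizations shows that $A$ and $B$ are generated by conjugates of the meridians assigned to them. Thus $A$ is the quotient of $G$ by the meridians outside $J$, which is the completed group of the sublink indexed by $J$. Similarly, $B$ is the completed group of the complementary sublink. By induction both have cohomological dimension at most $2$, and hence so does their free pro-$p$ product.
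\end{proof}

\begin{thebibliography}{FGKSW}

\bibitem[An]{An} D.~Anick, \emph{Inert sets and the Lie algebra associated to a group}, J. Algebra 111 (1987).

\bibitem[Be]{Be} G.~Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. 29 (1978).

\bibitem[BLS]{BLS} I.~Blomer, P.~Linnell and T.~Schick, \emph{Galois cohomology of completed link groups}, arXiv:0708.3727.

\bibitem[CO]{CO} J.~C.~Cha and K.~Orr, \emph{Transfinite Milnor invariants for 3-manifolds}, J. Eur. Math. Soc.

\bibitem[CGO]{CGO} T.~Cochran, A.~Gerges and K.~Orr, \emph{Dehn surgery equivalence relations on 3-manifolds}, Math. Proc. Cambridge Philos. Soc. 131 (2001).

\bibitem[Co]{Co} B.~Colombari, \emph{A diagrammatical characterization of Milnor invariants}, arXiv preprint.

\bibitem[Cr]{Cr} J.~Crisp, \emph{The decomposition of 3-dimensional Poincar\'e complexes}, Comment. Math. Helv. 75 (2000).

\bibitem[DNOP]{DNOP} C.~Davis, M.~Nagel, P.~Orson and M.~Powell, \emph{Triple linking numbers and surface systems}, arXiv:1709.08478.

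\bibitem[Dw]{Dw} W.~Dwyer, \emph{Homology, Massey products and maps between groups}, J. Pure Appl. Algebra 6 (1975).

\bibitem[FGKSW]{FGKSW} G.~Friedman, N.~Gadish, R.~Koytcheff, D.~Sinha and B.~Walter, \emph{Bar cohomology of links: beyond Milnor invariants}, arXiv:2609.11009.

\bibitem[Ga]{Ga} N.~Gadish, \emph{Letter-braiding: a universal bridge between combinatorial group theory and topology}, arXiv preprint (2023).

\bibitem[GS]{GS} F.~Grunewald and D.~Segal, \emph{Conjugacy in polycyclic groups}, Comm. Algebra 6 (1978).

\bibitem[HL]{HL} N.~Habegger and X.-S.~Lin, \emph{On link concordance and Milnor's $\bar\mu$ invariants}, Bull. London Math. Soc. 30 (1998).

\bibitem[HR]{HR} W.~Herfort and L.~Ribes, \emph{Subgroups of free pro-$p$ products}, Math. Proc. Cambridge Philos. Soc. 101 (1987).

\bibitem[IO]{IO} K.~Igusa and K.~Orr, \emph{Links, pictures and the homology of nilpotent groups}, Topology 40 (2001).

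\bibitem[La]{La} J.~Labute, \emph{The Lie algebra associated to the lower central series of a link group and Murasugi's conjecture}, Proc. Amer. Math. Soc. 109 (1990).

\bibitem[MP]{MP} M.~Markl and \c S.~Papadima, \emph{Moduli spaces for fundamental groups and link invariants derived from the lower central series}, Manuscripta Math. 81 (1993).

\bibitem[Mi]{Mi} J.~Milnor, \emph{Isotopy of links}, in Algebraic Geometry and Topology, Princeton, 1957.

\bibitem[Qu]{Qu} D.~Quillen, \emph{On the associated graded ring of a group ring}, J. Algebra 10 (1968).

\bibitem[RZ]{RZ} L.~Ribes and P.~Zalesskii, \emph{Profinite Groups}, 2nd ed., Springer, 2010.

\bibitem[Sc]{Sc} A.~Schmidt, \emph{Rings of integers of type $K(\pi,1)$}, Doc. Math. 12 (2007).

\bibitem[Se]{Se} J.-P.~Serre, \emph{Galois Cohomology}, Springer, 1997.

\bibitem[St]{St} R.~Stees, \emph{Milnor's invariants for knots and links in closed orientable 3-manifolds}, arXiv:2310.10918.

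\bibitem[WZ]{WZ} T.~Weigel and P.~Zalesskii, \emph{Virtually free pro-$p$ products}, arXiv:1305.4887.

\bibitem[Wi]{Wi} K.~Wingberg, \emph{On the theory of ends of a pro-$p$ group}, arXiv:1305.0634.

\end{thebibliography}

\end{document}
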